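# Travelling dislocations for the Ginzburg–Landau equation: existence and mobility law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ginzburg–Landau equation $A_t=\Delta A+(1-|A|^2)A$ in the plane has stationary roll solutions of wavenumber $k$. Matched asymptotics predicted in 1988 that a single dislocation of these rolls can travel forever, at the constant speed $v$ given by $v\log(3.29/v)=2k$. For every small $k$, this travelling wave is shown to exist and to obey the predicted law, up to a relative error bounded by a power of $k$. The constant $3.29$ is identified in closed form. It is also shown that $v$ is, to leading order, the largest speed at which a localized perturbation can invade the rolls. The proofs compare the energy in a slowly travelling frame with the energy in the standing frame.

## 1 Introduction

The subject of this paper is the motion of a single defect for the real Ginzburg–Landau equation
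$$A_t=\Delta A+(1-|A|^2)A,\tag{1}$$
where $z=(x,y)$ lies in $\mathbb R^2$ and $A$ takes complex values. This parabolic gradient system is the amplitude equation of roll patterns in anisotropic media. For $k$ in $(0,1)$ it has the stationary solution
$$A_k=\sqrt{1-k^2}\,e^{-ikx}$$
("rolls"), which is linearly stable when $k^2<1/3$. A nondegenerate zero of $A$ is called a *dislocation*, or vortex.

Formally, equation (1) is the gradient flow of the integral of
$$e(A)=\tfrac12|\nabla A|^2+\tfrac14(1-|A|^2)^2 .$$
By moving along the rolls, a dislocation removes one of them and releases energy, so it is subject to a constant force. But the friction coefficient of a rigidly moving vortex is a logarithmically divergent integral, and force and speed cannot be proportional. Bodenschatz, Pesch and Kramer [5] resolved this difficulty formally. They predicted a travelling wave with a single dislocation, whose speed $v$ obeys, for small $k$, the *mobility law*
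$$v\log\frac{v_0}{v}=2k,\qquad v_0\simeq3.29 .\tag{2}$$
Other formal derivations and a review can be found in [17, 18, 2].

The rigorous theory of vortex motion for (1) was developed by Lin [13], Jerrard and Soner [11], and Sandier and Serfaty [21]. The drift caused by a phase gradient was derived by Bethuel, Orlandi and Smets [4]. These works treat a singular limit, on bounded intervals of a rescaled time. They retain only the leading logarithm, so they do not detect $v_0$, and they do not provide permanent waves.

Permanent waves are known in other settings. Haragus and Scheel [8] constructed travelling dislocations in a strip, by bifurcation, for an anisotropic Swift–Hohenberg equation. Lucia, Muratov and Novaga [14] obtained fronts in cylinders. For the conservative (Gross–Pitaevskii) counterpart of (1), planar travelling waves are now known at every subsonic speed [7], but they have finite energy and total degree zero. As far as we know, the existence of an isolated travelling dislocation of (1) and the validity of (2) have remained open. Both are established here.

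The method is taken from Risler [19]. In a frame travelling at velocity $c$ in the direction $y$, a gradient system remains a gradient system, for the energy with weight $e^{cy}$; this goes back to Fife and McLeod [6]. In [19], frames with a *small nonzero* velocity control an energy which is out of reach in the standing frame, and the two are compared by letting $c$ go to $0$. Here the standing energy of a vortex is infinite, while its travelling energy is finite for every $c>0$. The law (2) comes from the expansion of this energy as $c\to0$.

The main obstacle is the wake, where the weight is exponentially small and an energy bound seems to give no information. It is overcome by a monotonicity formula (Lemma 10), which reflects the behaviour of the travelling energy under translations.

Several other tools are borrowed. Selecting the speed by the vanishing of a minimal weighted energy is due to Heinze [9] and Muratov [16, 14], and deducing propagation from a negative weighted energy is due to Muratov [16]. Temporary constraints were used for travelling fronts by Alikakos and Katzourakis [1]. The lower bounds follow the spirit of [3], together with Widman's hole-filling argument [22].

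## 2 Assumptions, notation, and statement of the results

### 2.1 Normalized equation

Let us write $a=\sqrt{1-k^2}$ and $\kappa=k/a$. The substitution $A(x,y,t)=a\,e^{-ikx}w(ax,ay,a^2t)$ turns (1) into
$$w_t=\Delta w-2i\kappa w_x+(1-|w|^2)w,\tag{3}$$
and the rolls into $w\equiv1$. A function $w=u(x,y-ct)$ solves (3) if and only if
$$\Delta u+cu_y-2i\kappa u_x+(1-|u|^2)u=0 .\tag{4}$$
The corresponding solution of (1) travels at the speed $v=ac$.

**Notation.** The polar angle is $\theta$, and $\mathbf e_x$, $\mathbf e_\theta$ are the usual unit vectors. The disc of centre $z_0$ and radius $r$ is $B_r(z_0)$, with $B_r=B_r(0)$, and $\mathcal A_r=\{r<|z|<2r\}$. Let $\chi_r(z)=\chi(|z|/r)$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $B_r$ and to $0$ outside $B_{2r}$.

### 2.2 Standing vortex and Oseen field

Let $U=f(|z|)e^{i\theta}$ denote the radial stationary solution of (1) of degree one. The following published facts will be used.

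- **(V1)** [10] The profile satisfies $f(0)=0$, $f'(0)>0$, and $0<f<1$ on $(0,+\infty)$. At infinity, $1-f=O(r^{-2})$ and $f'=O(r^{-3})$.
- **(V2)** [15, 20] For every $r>0$, the map $U$ minimizes $\int_{B_r}e$ in $U+H^1_0(B_r)$.
- **(V3)** [15] Every stationary solution of (1) with $\int(1-|u|^2)^2<+\infty$ and degree one at infinity equals $U$, up to a translation and a constant phase.

According to (V1), there is a real number $\gamma$ such that
$$\int_{B_r}e(U)=\pi\log r+\gamma+O(r^{-2}).\tag{5}$$
With $\gamma_E$ denoting Euler's constant, let us set
$$v_0=4\exp(\gamma/\pi-\gamma_E).\tag{6}$$
The known numerical value $\gamma\simeq1.197$ gives $v_0\simeq3.29$; it is not used in the proofs.

For $c>0$, the *Oseen field* is
$$b_c(z)=\frac c2\,e^{-cy/2}\Bigl(K_0\bigl(\tfrac{c|z|}2\bigr)\mathbf e_x+K_1\bigl(\tfrac{c|z|}2\bigr)\mathbf e_\theta\Bigr),\tag{7}$$
where $K_0$ and $K_1$ are the modified Bessel functions. It is the outer phase gradient of the formal theory.

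### 2.3 Invasion speed

**Definition (maximal invasion speed).** For a solution of (1) such that $A(\cdot,0)-A_k$ is smooth and compactly supported, let
$$Y(t)=\sup\bigl\{|y| : |A(x,y,t)|\le a/2\text{ for some }x\bigr\},$$
with $Y(t)=0$ if this set is empty. The *invasion speed* of the solution is $\limsup_{t\to+\infty}Y(t)/t$. The supremum of the invasion speeds of all such solutions is denoted by $v_{\max}(k)$.

### 2.4 Main results

**Theorem 1 (travelling dislocation and mobility law).** *There exist positive constants $k_0$, $\alpha$ and $C$ with the following property. For every $k$ in $(0,k_0)$, there exist $c>0$ and a smooth bounded solution $u$ of (4) for which the following conclusions hold.*

1. *The map $u$ has exactly one zero, which is nondegenerate and of degree one.*
2. *As $|z|\to+\infty$, $|u|\to1$ and $\nabla u\to0$. As $y\to+\infty$, $u\to1$ exponentially, uniformly in $x$. On every horizontal line $u\to1$ at both ends, with winding number $0$ above the zero and $1$ below it.*
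3. *The speed $v(k)=ac$ satisfies*
$$\Bigl|\frac{2k}{v(k)}-\log\frac{v_0}{v(k)}\Bigr|\le Ck^\alpha.\tag{8}$$
4. *As $k\to0$, up to constant phases, $u$ converges to $U$ in $C^1_{\rm loc}(\mathbb R^2)$. For $C\le r\le c^{-1/3}$, the phase $\phi$ of $u$ satisfies*
$$\int_{|z|>r}e^{cy}|\nabla\phi-b_c|^2\le Cr^{-\alpha}.$$

Conclusion 2 says that exactly one roll is missing behind the defect. Estimate (8) determines $v(k)/k$ to all orders in $1/\log(1/k)$.

**Theorem 2 (the dislocation sets the invasion speed).** *As $k\to0$,*
$$v(k)\le v_{\max}(k)\le(1+o(1))\,v(k).$$

No claim is made about the uniqueness or the stability of the wave, about wavenumbers which are not small, or about the exact equality of $v_{\max}(k)$ and $v(k)$.

## 3 Preliminaries

### 3.1 Energy in a travelling frame

Let $\langle\cdot,\cdot\rangle$ denote the real scalar product of $\mathbb C$. For $u$ in $H^1_{\rm loc}$, let $j(u)=(j_1,j_2)=\langle iu,\nabla u\rangle$ and $Ju=\det\nabla u$. Then $|Ju|\le e(u)$, and $\operatorname{curl}j(u)=2Ju$ in the sense of distributions. Let us introduce
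$$\mathcal G_c[u]=\int e^{cy}e(u),\qquad \mathcal J_c[u]=\int e^{cy}Ju,\qquad \mathcal E_{c,\kappa}[u]=\mathcal G_c[u]-\frac{2\kappa}c\,\mathcal J_c[u].$$
The last two quantities are defined as soon as the first is finite. If $g-u$ is in $H^1$ and has compact support, an integration by parts gives
$$\mathcal E_{c,\kappa}[g]-\mathcal E_{c,\kappa}[u]=\int e^{cy}\bigl((e-\kappa j_1)(g)-(e-\kappa j_1)(u)\bigr).\tag{9}$$
Thus (4) is the Euler–Lagrange equation of $\mathcal E_{c,\kappa}$. For $h=(h_1,h_2)$ in $\mathbb R^2$,
$$\mathcal E_{c,\kappa}[u(\cdot+h)]=e^{-ch_2}\,\mathcal E_{c,\kappa}[u].\tag{10}$$

On an open set where $\rho=|u|\ge1/2$, the field $j(u)/\rho^2$ is curl-free. It is the gradient of the (possibly multivalued) phase and is denoted by $\nabla\phi$. Since $|\nabla\phi|\le2|\nabla u|$,
$$|(\rho^2-1)\nabla\phi|\le4e(u).\tag{11}$$

### 3.2 Estimates on the Oseen field

Let us write $L=\log(1/c)$ and $\Psi=e^{cy/2}K_0(c|z|/2)$.

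**Lemma 1 (Oseen field).** *For $0<c\le1/3$, the field $b=b_c$ satisfies $e^{cy}b=(\Psi_y,-\Psi_x)$ and $\operatorname{curl}b=2\pi\delta_0$. Moreover, with absolute constants,*
$$|b|^2\le C|z|^{-1}\quad\text{and}\quad e^{cy}|b|^2\le C|z|^{-2}\qquad(|z|\ge1),\tag{12}$$
$$|b-\nabla\theta|\le CcL\qquad(1\le|z|\le1/c),\tag{13}$$
$$\frac12\int_{|z|>r}e^{cy}|b|^2=\pi\log\frac4{cr}-\pi\gamma_E+O(cr)\qquad(1\le r\le1/c),\tag{14}$$
$$e^M\int_{y<-M/c}e^{cy}|b|^2\le CM^{-1/2}\qquad(M\ge1).\tag{15}$$

*Proof.* The first two identities follow from $K_0'=-K_1$ and $\Delta\Psi-c\Psi_y=-2\pi\delta_0$. Inequalities (12) follow from
$$K_0(s)+K_1(s)\le Ce^{-s}(s^{-1}+s^{-1/2}).$$
For $s\le1/2$,
$$K_0(s)=\log(2/s)-\gamma_E+O(s^2|\log s|),\qquad sK_1(s)=1+O(s^2|\log s|),$$
which gives (13). By Green's formula, the left-hand side of (14) equals
$$-\frac12\int_{\partial B_r}e^{-cy}\Psi\,\partial_r\Psi=\pi sK_0(s)K_1(s),\qquad s=cr/2,$$
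and (14) follows. Finally, after rescaling, the integral in (15) is at most
$$C\int_{y<-M}\frac{e^{-|z|}}{|z|}\,dz=2C\int_M^{+\infty}K_0 .$$
This is $O(e^{-M}M^{-1/2})$. ∎

### 3.3 Lower bound in the standing frame

**Lemma 2 (energy of a core).** *Let $r\ge1$, and let $g\in H^1(B_{2r})$ be of the form $\rho e^{i(\theta+\varphi)}$ on $\mathcal A_r$, with $\rho\ge1/2$ and $\varphi\in H^1(\mathcal A_r,\mathbb R)$. Then*
$$\int_{B_r}e(g)\ge\pi\log r+\gamma-C\int_{\mathcal A_r}\bigl(|\nabla\rho|^2+(1-\rho^2)^2+|\nabla\varphi|^2\bigr)-Cr^{-2}.$$

*Proof.* Replacing $g$ with $g/\max(1,|g|)$ increases neither integral, so it may be assumed that $|g|\le1$. Let $I$ denote the integral over $\mathcal A_r$, and $\bar\varphi$ the mean of $\varphi$ there. Let us define $\tilde g=g$ on $B_r$, and $\tilde g=\tilde\rho e^{i(\theta+\tilde\varphi)}$ on $\mathcal A_r$, where
$$\tilde\rho=\chi_r\rho+(1-\chi_r)f,\qquad\tilde\varphi=\bar\varphi+\chi_r(\varphi-\bar\varphi).$$
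Poincaré's inequality and (V1) give
$$\|\nabla\tilde\varphi\|^2_{L^2(\mathcal A_r)}+\|1-\tilde\rho\|^2_{H^1(\mathcal A_r)}\le C(I+r^{-2}).$$
Since $\tilde\rho\le1$ and $\int_{\mathcal A_r}\nabla\theta\cdot\nabla\tilde\varphi=0$, it follows that
$$\int_{\mathcal A_r}e(\tilde g)\le\pi\log2+C(I+r^{-2}).$$
On $\partial B_{2r}$ the map $\tilde g$ equals $e^{i\bar\varphi}U$. The conclusion follows from (V2) and (5). ∎

### 3.4 Discs with small energy

**Lemma 3 (no vortex in a disc with small energy).** *There exists $\eta$ in $(0,1/8]$ with the following property. Assume that $c$ and $\kappa$ are in $(0,\eta]$ and that $\int_{B_1(z_0)}e(u)\le\eta$. Then there is a disc $D$, with $B_{1/2}(z_0)\subset D\subset B_1(z_0)$, such that the functional*
$$I_D[g]=\int_De^{c(y-y_0)}(e-\kappa j_1)(g)$$
*attains its minimum on $u+H^1_0(D)$. Every minimizer $g$ solves (4) in $D$ and satisfies $3/4\le|g|\le5/4$ there.*

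*Proof.* Let us choose $D=B_s(z_0)$, with $s\in(1/2,1)$, such that $\int_{\partial D}e(u)\le2\eta$. On $\partial D$, the map $u$ is then uniformly within $C\sqrt\eta$ of a constant $u_*$ of modulus one.

Since $|j_1|\le1+e$, the functional $I_D$ is coercive, and the direct method provides a minimizer. Every minimizer $g$ solves (4), and comparison with $u$ gives $\int_De(g)\le C\eta$. Hence
$$\|\Delta g\|_{L^{4/3}(D)}\le C\|\nabla g\|_{L^2(D)}+\bigl\|1-|g|^2\bigr\|_{L^2(D)}\|g\|_{L^4(D)}\le C\sqrt\eta .$$
The difference between $g$ and the harmonic extension of its trace is therefore uniformly $O(\sqrt\eta)$. Thus $|g-u_*|\le1/4$ if $\eta$ is small enough. ∎

## 4 Constrained minimization in a slowly travelling frame

### 4.1 Set-up

Using (V1) and (12), let us fix $R\ge5$ so large that $f\ge1/2$ on $[R,+\infty)$, that $|b_c|\le1/8$ outside $B_R$ for all $c\le1/3$, and that
$$\int_{B_1(z_0)}e(U)\le\eta/2\qquad\text{for }|z_0|\ge R-2.\tag{16}$$
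In Sections 4 to 6, $c$ is assumed to be small enough, and constants do not depend on $c$.

**Definition (admissible maps).** Let $\mathcal X_c$ be the set of maps $u$ in $H^1_{\rm loc}(\mathbb R^2,\mathbb C)$ with $\mathcal G_c[u]<+\infty$ which satisfy the following two constraints.

- *Modulus constraint:* $|u|\ge1/2$ almost everywhere outside $B_R$, and $\nabla\phi$ has circulation $2\pi$ around $B_R$.
- *Centring constraint:* $\int_{B_1}u=0$.

Let us introduce
$$\lambda_c=\inf\Bigl\{\frac{\mathcal G_c[u]}{\mathcal J_c[u]}:u\in\mathcal X_c,\ \mathcal J_c[u]>0\Bigr\}\ge1,\qquad\kappa_c=\frac{c\lambda_c}2,\qquad\mathcal E_c=\mathcal E_{c,\kappa_c}.$$
By definition, $\mathcal E_c$ is nonnegative on $\mathcal X_c$.

### 4.2 The Jacobian term

For $u$ in $\mathcal X_c$, let $m=(m_1,m_2)=j(u)-(1-\chi_R)\nabla\phi$. Outside $B_{2R}$ this field equals $(\rho^2-1)\nabla\phi$, so that $|m|\le4e(u)$ by (11). Inside $B_{2R}$, $|m|\le C(1+e(u))$.

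**Lemma 4 (the Jacobian term is almost constant).** *For every $u$ in $\mathcal X_c$,*
$$\mathcal J_c[u]=\pi+\frac c2\int e^{cy}m_1+\mathcal R_c[u],\qquad\mathcal R_c[u]=-\frac12\int_{\mathcal A_R}(e^{cy}-1)\,\partial_r\chi_R\;\mathbf e_\theta\cdot\nabla\phi .$$
*In particular,*
$$|\mathcal J_c[u]-\pi|\le Cc\,(1+\mathcal G_c[u]).\tag{17}$$

*Proof.* One has $2Ju=\operatorname{curl}m-\partial_r\chi_R\,\mathbf e_\theta\cdot\nabla\phi$. By the circulation condition, $-\int\partial_r\chi_R\,\mathbf e_\theta\cdot\nabla\phi=2\pi$. Since $e^{cy}m$ is integrable, testing against $e^{cy}\chi_n$ and letting $n\to+\infty$ gives the identity. Inequality (17) follows from the bounds on $m$. ∎

Thus, with $\ell=e(u)-\kappa_cm_1$,
$$\mathcal E_c[u]=\int e^{cy}\ell-\lambda_c\bigl(\pi+\mathcal R_c[u]\bigr).\tag{18}$$

### 4.3 Upper bound and existence of a minimizer

**Lemma 5 (upper bound).** *The inequality $\lambda_c\le\log(v_0/c)+Cc^{1/3}$ holds.*

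*Proof.* Let $r=c^{-1/3}$. On $\mathbb R^2\setminus\{0\}$, the field $b_c-\nabla\theta$ is the gradient of a single-valued function $\varphi$. Let us normalize $\varphi$ to have zero mean on $\mathcal A_r$. By (13), $|\nabla\varphi|+|\varphi|/r\le CcL$ on this annulus. The map
$$u=\bigl(1-\chi_r(1-f)\bigr)\exp\bigl(i\theta+i(1-\chi_r)\varphi\bigr)$$
belongs to $\mathcal X_c$. Its energy density equals $e(U)$ on $B_r$, equals $\frac1{2|z|^2}+O(r^{-4}+cL/r)$ on $\mathcal A_r$, and equals $\frac12|b_c|^2$ outside $B_{2r}$. On $B_{2r}$ the weight is $1+O(cr)$. Therefore (5), (6) and (14) yield
$$\mathcal G_c[u]=\pi\log(v_0/c)+O(r^{-2}+crL).$$
By (17), $\mathcal J_c[u]=\pi+O(cL)$, and the conclusion follows. ∎

In particular $\kappa_c\to0$ as $c\to0$. It will be assumed that $c$ and $\kappa_c$ do not exceed $\eta\le1/8$, so that
$$\tfrac12e(u)\le\ell\le2e(u)\qquad\text{outside }B_{2R}.\tag{19}$$

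**Lemma 6 (existence of a minimizer).** *There exists $u_c$ in $\mathcal X_c$ such that $\mathcal E_c[u_c]=0$. It satisfies $\mathcal G_c[u_c]=\pi\lambda_c+O(cL^2)$. The function $c\mapsto\lambda_c$ is continuous.*

*Proof.* Let $(u_n)$ be a minimizing sequence for the quotient defining $\lambda_c$. By (17) and Lemma 5, $\mathcal G_c[u_n]\le CL$ for large $n$. Hence $\mathcal J_c[u_n]=\pi+O(cL)$ and $\mathcal E_c[u_n]\to0$.

A subsequence converges to a map $u_c$, weakly in $H^1_{\rm loc}$, strongly in every $L^p_{\rm loc}$ with $p<+\infty$, and almost everywhere. The fields $j(u_n)$ and $\nabla\phi_n$ then converge weakly on bounded sets, so $u_c$ belongs to $\mathcal X_c$. On every disc containing $B_{2R}$, the corresponding part of (18) is lower semicontinuous, and outside this disc $\ell\ge0$. It follows that $\mathcal E_c[u_c]\le0$, hence $\mathcal E_c[u_c]=0$. The estimate of $\mathcal G_c[u_c]$ follows from (17).

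For continuity, let $\Phi$ be the continuous piecewise affine function which is the identity on $[-R,R]$ and has slope $c'/c$ elsewhere. The map $u'(x,y)=u_c(x,\Phi(y))$ belongs to $\mathcal X_{c'}$, and $|c'y-c\Phi(y)|\le R|c-c'|$. A change of variables shows that
$$|\mathcal G_{c'}[u']-\mathcal G_c[u_c]|+|\mathcal J_{c'}[u']-\mathcal J_c[u_c]|=O(|c-c'|),$$
locally uniformly in $c>0$. Thus $\lambda_{c'}\le\lambda_c+O(|c-c'|)$, and the roles of $c$ and $c'$ can be exchanged. ∎

## 5 Comparison with the standing frame

### 5.1 Lower bound in the travelling frame

Outside $B_R$, let $\rho$ and $\phi$ denote the modulus and the phase of $u_c$. The fields $\nabla\phi$ and $b=b_c$ have the same circulation, so $\nabla\phi=b+\nabla\psi$ with $\psi$ single-valued. Let us introduce the *excess*
$$q=|\nabla\rho|^2+(1-\rho^2)^2+\rho^2|\nabla\psi|^2,\qquad Q_r=\int_{|z|>r}e^{cy}q\qquad(r\ge R).$$
This quantity is finite, and
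$$|\nabla\psi|^2\le4q,\qquad e(u_c)\le C(q+|b|^2).\tag{20}$$

**Lemma 7 (splitting of the energy).** *For $R\le r\le c^{-1/3}$,*
$$\mathcal G_c[u_c]\ge\int_{B_r}e(u_c)+\pi\log\frac4{cr}-\pi\gamma_E+\frac{Q_r}{16}-\frac Cr .$$

*Proof.* In this range, $crL\le C/r$. Let us write $X=\frac12|b|^2+b\cdot\nabla\psi$. Outside $B_R$,
$$e(u_c)=X+(\rho^2-1)X+\tfrac12|\nabla\rho|^2+\tfrac14(1-\rho^2)^2+\tfrac12\rho^2|\nabla\psi|^2 .$$
Since $|b|\le1/8$ and $\rho\ge1/2$,
$$|(\rho^2-1)X|\le\tfrac18(1-\rho^2)^2+2X^2\le\tfrac18(1-\rho^2)^2+|b|^4+\tfrac14\rho^2|\nabla\psi|^2 .$$
Therefore
$$e(u_c)\ge\tfrac12|b|^2+b\cdot\nabla\psi+\tfrac18q-|b|^4 .$$
Let us integrate this inequality against $e^{cy}$ over $\{|z|>r\}$. The first term is given by (14), and the last one contributes at most $C/r$ by (12).

The second term equals $\int_{|z|>r}\det(\nabla\psi,\nabla\Psi)$. Let
$$\Xi=\chi_r\,(e^{cy/2}-1)\,K_0(c|z|/2).$$
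The function $\Psi-\Xi$ is constant on $\partial B_r$, so that
$$\int_{|z|>r}\det\bigl(\nabla\psi,\nabla(\chi_n(\Psi-\Xi))\bigr)=0\qquad\text{for }n\ge r.$$
One may let $n\to+\infty$, because $e^{cy/2}\nabla\psi$, $e^{-cy/2}\Psi$ and $e^{-cy/2}\nabla\Psi$ are square integrable on $\{|z|>r\}$. Since $|\nabla\Xi|\le CcL$ on $\mathcal A_r$, the second term is bounded in absolute value by
$$CcrL\,Q_r^{1/2}\le Q_r/16+C/r .$$

Finally, removing the weight in $B_r$ costs at most $Ccr\,\mathcal G_c[u_c]\le CcrL$. ∎

### 5.2 Decay of the excess and mobility law

**Lemma 8 (expansion of $\lambda_c$).** *There exists $\beta$ in $(0,1)$ such that, for $R\le r\le c^{-1/3}$,*
$$\int_{B_r}e(u_c)+\frac{Q_r}{16}\le\pi\log r+\gamma+\frac Cr,\tag{21}$$
$$Q_r\le Cr^{-\beta}.\tag{22}$$
*In addition,*
$$\lambda_c=\log(v_0/c)+O(c^{\beta/3}).\tag{23}$$

*Proof.* By Lemmas 5 and 6, $\mathcal G_c[u_c]\le\pi\log(v_0/c)+Cc^{1/3}$. Together with Lemma 7 and (6), this gives (21).

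On $\mathcal A_r$, the weight is comparable to $1$, and $\nabla\phi-\nabla\theta=\nabla\psi+O(cL)$ by (13). Lemma 2 thus yields
$$\int_{B_r}e(u_c)\ge\pi\log r+\gamma-C(Q_r-Q_{2r})-C/r.\tag{24}$$
Comparing (21) and (24) gives $Q_r\le C(Q_r-Q_{2r})+C/r$. In other words,
$$Q_{2r}\le\vartheta Q_r+C/r$$
for a fixed $\vartheta<1$. By (21), $Q_R\le C$. Since $Q_r$ is nonincreasing in $r$, iteration gives (22).

Lemma 7, (24) and (22), applied at $r=c^{-1/3}$, show that $\mathcal G_c[u_c]\ge\pi\log(v_0/c)-Cc^{\beta/3}$. With Lemmas 5 and 6, this proves (23). ∎

### 5.3 Convergence towards the standing vortex

**Lemma 9 (convergence of the core).** *After multiplication by suitable constants of modulus one, $u_c\to U$ strongly in $H^1_{\rm loc}$ as $c\to0$.*

*Proof.* By (21), every sequence $c\to0$ has a subsequence along which $u_c$ converges weakly in $H^1_{\rm loc}$ to a map $u_0$. By (13), (21) and lower semicontinuity, $u_0=\rho_0e^{i(\theta+\varphi_0)}$ outside $B_R$, with $\rho_0\ge1/2$, and
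$$\int_{|z|>R}\bigl(|\nabla\rho_0|^2+(1-\rho_0^2)^2+|\nabla\varphi_0|^2\bigr)<+\infty,\qquad\int_{B_r}e(u_0)\le\pi\log r+\gamma+\frac Cr .$$
If $g-u_0$ is in $H^1$ and has compact support, Lemma 2 shows that
$$\liminf_{r\to+\infty}\Bigl(\int_{B_r}e(g)-\pi\log r\Bigr)\ge\gamma .$$
Hence $\int(e(g)-e(u_0))\ge0$, and $u_0$ is a stationary solution of (1). By (V3), it equals $U(\cdot-h)$ up to a constant phase.

The centring constraint gives
$$\int_{B_1(-h)}f(|z|)\,\frac{z\cdot h}{|z|}\,dz=0 .$$
If $h\ne0$, the reflection across $h^\perp$ maps the part of $B_1(-h)$ where $z\cdot h>0$ onto a strictly smaller subset of the part where $z\cdot h<0$. The integral is then negative. Thus $h=0$.

Let $r_1<r$, with $r\ge R$. By (21), (5) and lower semicontinuity on $B_r\setminus B_{r_1}$,
$$\limsup_{c\to0}\int_{B_{r_1}}e(u_c)\le\int_{B_{r_1}}e(U)+C/r .$$
Letting $r\to+\infty$ shows that the convergence is strong. ∎

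## 6 Removal of the constraints

### 6.1 Monotonicity in the wake

The estimates of Section 5 deteriorate like $e^{c|y|}$ as $y\to-\infty$. The next lemma compensates for this loss. For $y\le-2R$, with $\ell$ evaluated at $u_c$, let
$$T(y)=\int_{y'<y}e^{c(y'-y)}\,\ell\;dx\,dy'.$$
This is the travelling energy of the wake, measured from height $y$.

**Lemma 10 (the energy of the wake decreases downstream).** *For almost every $y<-2R$,*
$$T'(y)=\int_{\mathbb R}|\partial_yu_c|^2\,dx\ge0 .$$

*Proof.* Let $\Lambda(y)=\int\ell\,dx$ and $N(y)=\int|\partial_yu_c|^2\,dx$. The function $T$ is locally absolutely continuous, and $T'=\Lambda-cT$.

Let $H$ be a smooth function which vanishes on $[-2R,+\infty)$, with $H'$ compactly supported in $(-\infty,-2R)$. For small $s$, the relation
$$u^s\bigl(x,y+sH(y)\bigr)=u_c(x,y)$$
defines an element $u^s$ of $\mathcal X_c$. In the region $y<-2R$, the only term of $\ell$ involving a $y$-derivative is $\frac12|\partial_yu_c|^2$. By (18), $\mathcal E_c[u^s]$ therefore equals, up to a constant,
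$$\int_{-\infty}^{-2R}e^{c(y+sH)}\Bigl(\frac{N}{2(1+sH')}+(1+sH')\Bigl(\Lambda-\frac N2\Bigr)\Bigr)dy .$$
Its derivative at $s=0$ vanishes, that is,
$$\int e^{cy}\bigl(cH\Lambda+H'(\Lambda-N)\bigr)dy=0 .$$
Now $e^{cy}\Lambda=(e^{cy}T)'$, and $e^{cy}T\to0$ as $y\to-\infty$. An integration by parts gives
$$\int e^{cy}H'\,(\Lambda-cT-N)\,dy=0 .$$
Since $H'$ is an arbitrary test function, $T'=N$. ∎

### 6.2 Small energy away from the core

**Lemma 11 (uniformly small local energy).** *If $c$ is small enough, then $\int_{B_1(z_0)}e(u_c)\le\eta$ whenever $|z_0|\ge R-2$.*

*Proof.* Let $M\ge1$ and $r\ge R$ be fixed, let $c$ be small, and let us write $z_0=(x_0,y_0)$. Three cases are considered.

*Case 1: $y_0+1\le-M/c$.* By (19) and Lemma 10, the integral is at most $CT(y_0+1)\le CT(-M/c)$. By (19), (20), (15) and (22),
$$T(-M/c)\le Ce^MQ_{M/c}+CM^{-1/2}\le Ce^Mc^{\beta/3}+CM^{-1/2}.$$

*Case 2: $y_0+1>-M/c$ and $|z_0|\ge r+1$.* By (20), (12) and (22), the integral is at most
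$$Ce^MQ_r+C/r\le Ce^Mr^{-\beta}.$$

*Case 3: $R-2\le|z_0|\le r+1$.* By Lemma 9 and (16), the integral is at most $\eta/2+o(1)$ as $c\to0$, uniformly in $z_0$.

It remains to choose $M$ large, then $r$ large, then $c$ small. ∎

### 6.3 The minimizer is a travelling wave

**Proposition 12 (the constraints are inactive).** *There exists $c_1>0$ such that, for $c$ in $(0,c_1]$, the map $u_c$ is a smooth solution of (4) on $\mathbb R^2$ with $\kappa=\kappa_c$. It satisfies $3/4\le|u_c|\le5/4$ for $|z|\ge R-2$. It has exactly one zero, which is nondegenerate and of degree one.*

*Proof.* *Modulus constraint.* Let $|z_0|\ge R-2$. By Lemma 11, Lemma 3 applies to $u_c$ and provides a disc $D$ and a minimizer $g$ of $I_D$. Let us extend $g$ by $u_c$ outside $D$. This extension belongs to $\mathcal X_c$, because $|g|\ge3/4$ in $D$, the circulation on large circles is unchanged, and $D$ does not meet $B_1$.

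By (9), $I_D[u_c]\le I_D[g]$, so $u_c$ is itself a minimizer of $I_D$. According to Lemma 3, it solves (4) and satisfies the stated bounds in $B_{1/2}(z_0)$.

*Centring constraint.* Let $\xi\in C^\infty_c(B_{R-1},\mathbb C)$, and let us consider the $C^1$ map
$$(s,h)\mapsto\int_{B_1}(u_c+s\xi)(z+h)\,dz .$$
It vanishes at $(0,0)$. By Lemma 9, its differential in $h$ at this point converges, up to a rotation, to $\int_{B_1}DU=\pi f(1)\,\mathrm{Id}$ as $c\to0$. It is therefore invertible for small $c$.

By the implicit function theorem, for every small $s$ there exists $h$, with $|h|<1$, such that $(u_c+s\xi)(\cdot+h)$ satisfies the centring constraint. By the first step, this map also satisfies the modulus constraint. It then follows from (10) that
$$\mathcal E_c[u_c+s\xi]\ge0=\mathcal E_c[u_c].$$
Thus $u_c$ solves (4) weakly in $B_{R-1}$, hence in $\mathbb R^2$.

*Zeros.* By elliptic regularity, $u_c$ is smooth, and the convergence in Lemma 9 holds in $C^1_{\rm loc}$. By (V1), the only zero of $U$ is nondegenerate and of degree one. Since $u_c$ does not vanish outside $B_{R-2}$, the last assertion follows. ∎

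## 7 Proof of Theorem 1

### 7.1 Choice of the speed

By Lemmas 5 and 6, the function $c\mapsto\kappa_c$ is positive and continuous on $(0,c_1]$, and goes to $0$ with $c$. Every small enough $\kappa=k/a$ is thus equal to $\kappa_c$ for some $c$ in $(0,c_1]$. Since $\lambda_c\ge1$, this value satisfies $c\le2\kappa$.

Let $u=u_c$. Conclusion 1 follows from Proposition 12. Since $2k/v=\lambda_c$ and $\log(v/c)=O(k^2)$, conclusion 3 follows from (23), with $\alpha=\beta/3$. Conclusion 4 follows from (20), (22), and the $C^1_{\rm loc}$ convergence obtained above.

### 7.2 Behaviour at infinity

From now on $c$ is fixed, and constants may depend on it. The map $u$ is bounded, and so are its derivatives.

*Ahead and sideways.* The first derivatives of $u$ solve a linear elliptic system with bounded coefficients. Hence
$$|\nabla u(z)|\le C\|\nabla u\|_{L^2(B_1(z))}\le Ce^{-cy/2}.$$
As $y\to+\infty$, the map $u$ therefore converges exponentially, uniformly in $x$, to a constant of modulus one. Multiplying $u$ by a constant phase, this limit may be taken equal to $1$.

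In every half-plane $\{y\ge y_1\}$ the energy is finite, so $\nabla u\to0$ at infinity there. By dominated convergence in $u-1=-\int_y^{+\infty}u_y$, it follows that $u\to1$ at infinity in this half-plane. The winding numbers on horizontal lines are then obtained by computing the degree of $u$ on large rectangles.

*In the wake.* Let $z_n=(x_n,y_n)$ be a sequence with $y_n\to-\infty$. Along a subsequence, $u(\cdot+z_n)$ converges in $C^2_{\rm loc}$ to a solution $\bar u$ of (4) with $3/4\le|\bar u|\le5/4$. By Lemma 10,
$$\int_{y<-2R}|u_y|^2\le T(-2R),$$
so $\bar u$ does not depend on $y$. By (19) and Lemma 10, the energy of $u$ in the strip $\{y_n-1<y<y_n\}$ is bounded, so $\int_{\mathbb R}e(\bar u)\,dx$ is finite.

Writing $\bar u=\rho e^{i\phi}$, it follows that $\rho\to1$ and $\phi'\to0$ as $x\to\pm\infty$. Equation (4) gives $(\rho^2(\phi'-\kappa))'=0$, hence $\phi'=\kappa(1-\rho^{-2})$, and then
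$$\rho''=\rho(\rho^2-1)\Bigl(1-\kappa^2\,\frac{1+\rho^2}{\rho^4}\Bigr).$$
The last factor is positive, since $\rho\ge3/4$ and $\kappa\le1/8$. Thus $(\rho-1)^2$ is convex and goes to $0$ at both ends. So $\rho\equiv1$ and $\phi'\equiv0$.

This shows that $|u|\to1$ and $\nabla u\to0$ in the wake as well, and completes the proof of Theorem 1. ∎

## 8 Proof of Theorem 2

### 8.1 Decrease of the travelling energy

Let $w$ be a solution of (3) such that $w(\cdot,0)-1$ is smooth and compactly supported, and let $A$ be the corresponding solution of (1), with $k\le1/2$.

The function $|A|^2$ is a subsolution of $p_t=\Delta p+2p(1-p)$. Hence $w$ is global and bounded, and $|A|\le2$ for large times. By parabolic estimates, there is an absolute constant $K\ge1$ such that $|\nabla w|\le K$ for large times.

Similarly, $|A-A_k|$ is a subsolution of a linear equation $p_t=\Delta p+Cp$. Comparison with exponentials and parabolic estimates give
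$$|w-1|+|\nabla w|+|\nabla^2w|\le Ce^{Ct-2|z|}.\tag{25}$$
For $0<c<1$, this decay justifies the identities
$$\mathcal E_{c,\kappa}[w(t)]=\int e^{cy}(e-\kappa j_1)(w),\tag{26}$$
$$\frac d{dt}\Bigl(e^{-c^2t}\mathcal E_{c,\kappa}[w(t)]\Bigr)=-\int e^{c(y-ct)}|w_t+cw_y|^2\le0.\tag{27}$$
The second one is the energy identity in a travelling frame of [6, 19].

### 8.2 Lower bound on the maximal invasion speed

Let $c$ and $u$ be given by Theorem 1, so that $\mathcal E_{c,\kappa}[u]=0$, and let $0<c'<c$. For $\tilde u(x,y)=u(x,c'y/c)$, a change of variables gives
$$\mathcal E_{c',\kappa}[\tilde u]=-\frac{c}{2c'}\Bigl(1-\frac{c'^2}{c^2}\Bigr)\int e^{cy}|u_y|^2<0 .$$
Since $\tilde u\to1$ as $y\to+\infty$, Hardy's inequality yields
$$\int e^{c'y}|\tilde u-1|^2\le\frac4{c'^2}\int e^{c'y}|\tilde u_y|^2<+\infty .$$
By dominated convergence, the initial condition $w(\cdot,0)=1+\chi_n(\tilde u-1)$ therefore has negative energy $\mathcal E_{c',\kappa}$ for large $n$. By (26) and (27), there exists $\delta>0$ such that, for all $t\ge0$,
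$$\int e^{c'y}W(y,t)\,dy\le-\delta e^{c'^2t},\qquad W(y,t)=\int(e-\kappa j_1)(w)\,dx .$$

Let $Y_+(t)$ be the supremum of the heights of the points where $|w(\cdot,t)|\le1/2$. In the half-plane $\{y>Y_+(t)\}$, the phase of $w$ is single-valued and goes to $0$ at infinity. There,
$$\int j_1\,dx=\int(\rho^2-1)\phi_x\,dx,$$
and $W\ge0$ by (11). For every $y$, the bound (25) and the boundedness of $w$ and $\nabla w$ give $W\ge-C(1+t)$. Therefore
$$C(1+t)\,e^{c'Y_+(t)}\ge\delta e^{c'^2t},$$
so that $Y_+(t)\ge c't-O(\log t)$. Since $c'<c$ is arbitrary, $v_{\max}(k)\ge v(k)$.

### 8.3 Upper bound on the maximal invasion speed

The following consequence of the Jacobian estimate of Jerrard and Soner [12, Theorem 2.1] will be used. Let $\xi$ be a compactly supported Lipschitz function and let $\sigma\in(1,2]$. There exist positive constants $C$ and $\nu$ such that, for all $\varepsilon\in(0,1/2]$ and all $g\in H^1_{\rm loc}$,
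$$\Bigl|\int\xi\,Jg\Bigr|\le\sigma\|\xi\|_\infty\,\mu+C\varepsilon^\nu(1+\mu),\tag{28}$$
where
$$\mu=\frac1{\log(1/\varepsilon)}\int_{\operatorname{supp}\xi}\Bigl(\frac12|\nabla g|^2+\frac{(1-|g|^2)^2}{4\varepsilon^2}\Bigr).$$

**Lemma 13 (weighted Jacobian estimate).** *Let $\delta>0$. If $c$ is small enough, every $C^1$ map $u$ with $|\nabla u|\le K$ and $\mathcal G_c[u]<+\infty$ satisfies $L\,\mathcal J_c[u]\le(1+\delta)\,\mathcal G_c[u]$.*

*Proof.* Let $\tau\in(0,1)$. Let $\xi_0$ be a Lipschitz function with values in $[0,1]$, supported in $\overline{B_\tau}$, such that $\int\xi_0\ge(1-\tau)|B_\tau|$. Let us set $\xi=e^y\xi_0$. For $z_0$ in $\mathbb R^2$, let
$$E(z_0)=\int_{B_{\tau/c}(z_0)}e(u),\qquad P(z_0)=\int\xi\bigl(c(z-z_0)\bigr)\,Ju\,dz .$$

If $|u|\le1/2$ somewhere in $B_{\tau/c}(z_0)$, the gradient bound implies that $E(z_0)$ is at least a positive constant depending only on $K$. Inequality (28), applied with $\varepsilon=c$ to $g=u(z_0+\cdot/c)$, then gives
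$$L\,P(z_0)\le(\sigma e^\tau+o(1))\,E(z_0)$$
as $c\to0$, uniformly in $u$ and $z_0$.

Otherwise, $2Ju=\operatorname{curl}((\rho^2-1)\nabla\phi)$ in this disc. By (11), $|P(z_0)|\le CcE(z_0)$, and the same inequality holds.

Multiplying by $e^{cy_0}$ and integrating with respect to $z_0$ yields
$$L\,\mathcal J_c[u]\int\xi_0\le(\sigma e^\tau+o(1))\,e^\tau|B_\tau|\,\mathcal G_c[u].$$
It remains to take $\sigma$ close to $1$ and $\tau$ close to $0$. ∎

*End of the proof of Theorem 2.* Let $\delta>0$, let $c$ be given by Theorem 1, and let $c_+=(1+3\delta)c$. By (23), if $k$ is small enough,
$$\frac{2\kappa}{c_+}\le\frac{\log(1/c_+)}{1+2\delta}.$$
For every solution $w$ as in Section 8.1, Lemma 13 and (27) then give, for large times,
$$\frac\delta{1+2\delta}\,\mathcal G_{c_+}[w(t)]\le\mathcal E_{c_+,\kappa}[w(t)]\le Ce^{c_+^2t}.$$
By the gradient bound, a point at height $y$ where $|w|\le1/2$ contributes at least $C^{-1}e^{c_+y}$ to $\mathcal G_{c_+}[w(t)]$. Hence $y\le c_+t+C$.

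The symmetry $y\mapsto-y$ gives the same bound for $-y$. Thus $v_{\max}(k)\le(1+3\delta)\,v(k)$ for small $k$, which completes the proof. ∎
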